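# COUPLING THE LÉVY STOCHASTIC AREAS FROM ALL STARTING POINTS AT ONCE

Claude

*Autonomous unpublished manuscript*

Brownian motion in $\mathbb R^n$, together with all its Lévy stochastic areas, is realized as the unique strong solution of an autonomous Itô equation whose solutions from all points of a compact set merge into one trajectory in finite time. The equation has locally Hölder continuous coefficients and finitely many driving Brownian motions. The same is done, in any dimension, for every elliptic or step-two hypoelliptic diffusion whose transition laws are tight. On a compact manifold the whole state-space collapses to a point, which yields coupling from the past in continuous time.

**1. Introduction.** A *grand coupling* of a Markov process is a construction, on one probability space, of a copy of the process from every starting point. It *coalesces* if all the copies agree after some finite random time. This is much more than a successful coupling of two copies, and it is what Propp and Wilson's coupling from the past [20] requires. For a diffusion the natural grand coupling is to solve one stochastic differential equation from all starting points, using the same noise. If the coefficients are Lipschitz, then distinct solutions never meet [15]. However, the law of a diffusion prescribes only its drift and diffusion matrix, and leaves us free to choose the square root of that matrix. We show that for a wide class of diffusions some choice makes all the solutions coalesce.

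The class consists of the smooth diffusions whose noise spans a subbundle which generates the tangent bundle after one bracket. The drift is arbitrary. It includes all smooth elliptic diffusions, horizontal Brownian motions on contact manifolds, and $n$-dimensional Brownian motion with its $n(n-1)/2$ stochastic areas. For each nonexplosive member we construct a locally Hölder square root with pathwise unique solutions, under which every compact set has finite image at every positive time. The image eventually becomes a single point if the transition laws are tight (Theorem 9), and also in the transient case of Brownian motion with all its areas (Theorem 10).

Earlier work on coupling hypoelliptic diffusions concerns two copies of particular processes. Ben Arous, Cranston and Kendall [4] found a successful co-adapted coupling for planar Brownian motion with its area. Kendall and Price [14] dealt with iterated time-integrals. Kendall [12, 13] coupled all the areas in any dimension by mixing reflections with small rotations, and proposed an extension to general classes of hypoelliptic diffusions. Banerjee and Kendall [3] subsequently treated polynomial integrals of planar Brownian motion, and Bénéfice [5] treated $SU(2)$. Couplings which look into the future were constructed in [2, 6]. Each of these couplings is designed around the relative position of the two copies at hand.

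Coalescing flows have a separate history, starting on the line with Arratia [1] and Harris [11]. Products of such flows give examples in flat space. The general theory is due to Le Jan and Raimond [16, 17]. Its principal multidimensional examples, the isotropic Sobolev flows, coalesce only in dimensions two and three [10, 16]. For smooth equations one can ask only that solutions approach each other asymptotically, as in [8, 18]. We know of no earlier coalescing flow for Brownian motion on a general compact Riemannian manifold, or for Brownian motion with even one stochastic area.

Coalescence is easy to obtain if one gives up the differential equation. A uniformly ergodic diffusion observed at integer times can be written as an iteration of random maps which are sometimes constant [9]. Such maps are built from the transition law over a whole time-step. Here each particle responds only to its own present position and to the present increment of a common noise.

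Section 2 computes the effect of a square root on the separation of two solutions. Section 3 defines the square root as a product of infinitely many oscillating rotations, and Section 4 analyzes a single factor. The main results are stated and proved in Section 5. Section 6 records some limitations and a question.

**2. Coupling, square roots and separation.** Let $M$ be a connected $d$-dimensional manifold without boundary, with any complete Riemannian metric. Let $V_0,\dots,V_n$ be smooth vector fields. Consider the diffusion

$$dX=V_0(X)\,dt+\sum_{j=1}^nV_j(X)\circ dB_j, \tag{1}$$

which is assumed not to explode.

DEFINITION 1. The diffusion is of *step two* if $V_1,\dots,V_n$ span a subbundle $H$ of constant rank $r$, and these fields together with their brackets $[V_j,V_l]$ span every tangent space. The elliptic case $r=d$ is allowed.

DEFINITION 2. A *gauge* is a continuous map $\sigma$ from $M$ to the $n\times m$ matrices, for some finite $m$, such that $\sigma\sigma^T=I$. A *solution* for this gauge, driven by an $m$-dimensional Brownian motion $W$, is an adapted process satisfying (1) with

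$$dB=\sigma(X)\,dW. \tag{2}$$

By Lévy's characterization $B$ is a Brownian motion, so every solution is a copy of the given diffusion. In coordinates, (1) and (2) form an autonomous Itô equation whose drift does not depend on $\sigma$. Weak solutions always exist: solve (1), and set $dW=\sigma^TdB+(I-\sigma^T\sigma)\,d\widetilde W$ for an independent Brownian motion $\widetilde W$.

Two solutions $X,X'$ driven by the same $W$ form a co-adapted coupling, with control

$$dB\,(dB')^T=J\,dt,\qquad J=\sigma(X)\sigma(X')^T. \tag{3}$$

In [12] the control may be any predictable contraction. The difficulty here is that it must factorize as in (3).

We use charts $(x,z)\in\mathbb R^r\times\mathbb R^{d-r}$ whose range contains the cube $[-3,3]^d$. On this cube we require that $dx$ restrict to an isomorphism on $H$, and that none of the $d$ coordinate differentials vanish on $H$. Every point is the centre of such a chart: choose $x$ first, add $x_1$ to the coordinates $z_\alpha$ where necessary, and rescale.

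In a chart write $v_j=dx(V_j)$ and $dz(V_j)=Pv_j$, where $P$ is a smooth matrix function. Let $v$ be the matrix with columns $v_j$, and put

$$\Omega_{jl}=(dz-P\,dx)([V_j,V_l])=(V_jP)v_l-(V_lP)v_j .$$

The $v_j$ span $\mathbb R^r$ and the $\Omega_{jl}$ span $\mathbb R^{d-r}$. So there are smooth vectors $w_1,\dots,w_r\in\mathbb R^n$ and smooth antisymmetric $n\times n$ matrices $\Theta_1,\dots,\Theta_{d-r}$, all of norm at most $1$, such that

$$v\,w_j=\kappa'\mathbf e_j,\qquad \tfrac12\sum_{j,l}\Omega_{jl}(\Theta_\alpha)_{jl}=\kappa\,\mathbf e_\alpha . \tag{4}$$

Here the $\mathbf e$'s are standard basis vectors, and $\kappa,\kappa'>0$ are constants depending on the chart.

The separation of two solutions is described by

$$y=x'-x,\qquad u=z'-z-\tfrac12\bigl(P(X)+P(X')\bigr)y .$$

The quantity $u$ generalizes the invariant difference of areas used in [4, 12]. The distance $\delta=\operatorname{dist}(X,X')$ is comparable to $|y|+|u|$. Below, $O(\mu)\,dW$ denotes a stochastic differential whose integrand is bounded by a constant multiple of $\mu$. Implied constants, and constants written $c$ or $C$, are uniform on compact subsets of $M$.

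LEMMA 3. *While both solutions lie in the cube of a chart,*

$$\begin{aligned}dy&=v(X)\bigl(\sigma(X')-\sigma(X)\bigr)dW+O(\delta)\,dW+O(\delta)\,dt,\\ du&=-\tfrac12\sum_{j,l}\Omega_{jl}(X)J_{jl}\,dt+O(\delta)\,dW+O(\delta)\,dt.\end{aligned}\tag{5}$$

PROOF. Let $F(X,X')$ be smooth and vanish on the diagonal, and let $V_j'$ denote $V_j$ acting on the second variable. The fields $V_j+V_j'$ are tangent to the diagonal, so applying any of them to $F$ once or twice gives $O(\delta)$. Itô's formula therefore reads

$$dF=\sum_lV_l'F\,(dB_l'-dB_l)+\sum_{j,l}(J-I)_{jl}V_jV_l'F\,dt+O(\delta)\,dW+O(\delta)\,dt.$$

Now $V_l'y=v_l(X')$ and $V_jV_l'y=0$, while $V'_lu=O(\delta)$ and $V_jV_l'u=-\frac12\Omega_{jl}+O(\delta)$. Since $\Omega_{jj}=0$, this gives (5). □

Each coordinate of $X$ has bounded drift, and its rate of quadratic variation is bounded above and away from zero. (If $X$ leaves the cube, continue the coordinate as a Brownian motion.) We need four standard estimates for such a process.

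LEMMA 4. *For a real continuous semimartingale with these properties, for $b>0$ and $0<t\le1$, the following hold on the time interval $[0,t]$.*

(a) *It fails to hit a given level within distance $b$ of its start with probability at most $Cb/\sqrt t$.*

(b) *It stays in a given interval of length $b$ with probability at most $Ce^{-ct/b^2}$.*

(c) *It moves a distance $b$ from its start with probability at most $Ce^{-cb^2/t}$.*

(d) *Its mean time in a given interval of length $b$ is at most $Cb\sqrt t$.*

PROOF. In the time-scale of its quadratic variation the process lies between two Brownian motions with constant drifts. This gives (a) and (c). Iterating (a) gives (b). By Tanaka's formula the mean local time at any level is at most $C\sqrt t$, which gives (d). □

The following considerations motivate the construction but are not used in the proofs. By (5), an antisymmetric part of $J$ proportional to $u$ drives $u$ toward zero. This is Kendall's rotation coupling [12]. It also injects noise into $y$, and $y$ in turn injects noise into $u$. We can remove $y$ by making its coordinates geometric Brownian motions of high volatility. Their rare large excursions would spoil the gain if both mechanisms ran together, so we place the mechanisms in alternating thin slabs, through which the particles diffuse.

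A smooth gauge of this kind contracts only exponentially. Finite-time coalescence needs infinitely many of them, of increasing strength. Each one helps only when $\delta$ is well below its wavelength, and is harmful noise before that. We therefore switch each one off in gaps, which are wide enough for its predecessor to bring $\delta$ into range during a single crossing.

**3. Construction of the gauge.** The gauge is assembled from *levels* $k=k_0,k_0+1,\dots$. The device of superposing small, rapidly rotating perturbations is borrowed from Nash [19].

*Scales.* Put $\nu_k=2^{4^k}$ and $\varepsilon_k=2^{-\nu_k}$, so that $\nu_{k+1}=\nu_k^4$. For large $k$, $\varepsilon_{k+1}$ is smaller than any fixed power of $\varepsilon_k$, whereas $\log(1/\varepsilon_{k+2})$ is much smaller than $1/\varepsilon_k$. Dropping the subscript $k$ when it is clear, set

$$\begin{gathered}a=\varepsilon^{100},\qquad h=\varepsilon^{1000},\qquad \Lambda=\varepsilon^{-10^7},\qquad L=\varepsilon^{10^8},\\ \ell=hL,\qquad t_k=\varepsilon^{-50}L^2,\qquad D_{k+1}=L_k/\varepsilon_k .\end{gathered}\tag{6}$$

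The exponents are chosen only to make the inequalities below evident.

*Charts.* Fix a totally ordered family of charts as in Section 2, whose cubes form a locally finite family and whose subcubes $(-1,1)^d$ cover $M$. For the chart $\iota$ let $g_\iota$ be the largest modulus of the coordinates, with $g_\iota=3$ outside the cube. For $k\in\{2j-1,2j\}$ let $s_k=1+1/(1+j^*)$, where $j^*$ is the largest power of $2$ dividing $j$. Define the locally Lipschitz function

$$\Gamma_k=1\wedge\min_\iota|g_\iota-s_k| .$$

Where $\Gamma_k>0$, the *level-$k$ chart* is the first one with $g_\iota<s_k$. This choice is locally constant.

At a given point the $g_\iota$ take only finitely many values, and so avoid one of the values of $s_k$. Hence each point has a relatively compact open neighbourhood $\mathcal O$, a constant $\eta>0$, and an infinite arithmetic progression of levels $k$, such that

$$\Gamma_{k-1}\ge\eta\quad\text{and}\quad\Gamma_k\ge\eta\qquad\text{on }\mathcal O. \tag{7}$$

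*Slabs.* Work in the level-$k$ chart. The *active set* is

$$\mathcal A_k=\bigcup_{j\in\mathbb Z}[2jD_k,(2j+1)D_k].$$

Divide it into intervals of length $\ell$; note that $D_k/\ell$ is an integer. Let $\ell\xi$ be the distance from $x_1$ to the nearest midpoint of one of these intervals, and put

$$\chi=(1-8\xi)^+,\qquad \widetilde\chi=(1-8|\xi-\tfrac38|)^+ .$$

Thus $\chi$ lives on $\xi<\frac18$ and $\widetilde\chi$ on $\frac14<\xi<\frac12$. Both vanish unless $x_1\in\mathcal A_k$.

*Oscillations.* Choose a smooth function $\zeta$ supported in $[-\frac34,\frac34]^d$ whose integer translates have squares summing to $1$. For $q\in\ell\mathbb Z^d$ let $\zeta_q=\zeta((\cdot-q)/\ell)$. Divide $\ell\mathbb Z^d$ into its $2^d$ classes modulo $2\ell\mathbb Z^d$. Within a class the supports of the $\zeta_q$ are at least $\ell/2$ apart.

For each $\alpha\le d-r$ and each class $\mathcal C$, define the complex $n\times n$ *rotation block*

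$$a\chi\,(I+i\Theta_\alpha)\sum_{q\in\mathcal C}\zeta_q\exp\Bigl(\frac{i\,(z-P(q)x)_\alpha}{a^2L^2}\Bigr). \tag{8}$$

For each $j\le r$, define the complex $n\times1$ *contraction block*

$$L^2\,\widetilde\chi\,w_j\exp(i\Lambda x_j/L^3). \tag{9}$$

Place the real and imaginary parts of all the blocks side by side, and multiply by $1\wedge(\Gamma_k/D_k)$. This gives a real matrix function $\phi_k$ with $n$ rows, which we extend by zero to $\{\Gamma_k=0\}$. Its norm is $O(a)$ uniformly on $M$, and its local Lipschitz constant is $O(L^{-3})$. Taking $k_0$ large, we have $\|\phi_k\|\le\frac12$, and

$$R_k=\begin{pmatrix}(I-\phi_k\phi_k^T)^{1/2}&\phi_k\\-\phi_k^T&(I-\phi_k^T\phi_k)^{1/2}\end{pmatrix}$$

is an orthogonal matrix.

*The product.* Let $R=\lim_kR_kR_{k-1}\cdots R_{k_0}$. This is locally Hölder continuous of order $\beta=10^{-7}$, since $\sum_ka_k^{1-\beta}L_k^{-3\beta}<\infty$. Write $R=R_{>k}R_kR_{<k}$. On any compact set, for large $k$,

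$$\|R_{>k}-I\|\le\varepsilon_{k+1},\qquad \operatorname{Lip}(R_{<k})\le1/\varepsilon_k . \tag{10}$$

Let $\sigma^1$ consist of the first $n$ rows of $R$. Our gauge is

$$\sigma=2^{-1/2}\,(\sigma^0\ \ \sigma^1), \tag{11}$$

where $\sigma^0$ is a smooth gauge, to be chosen in the proofs of Theorems 9 and 10. Write $W=(W^0,W^1)$ correspondingly.

**4. The effect of a single level.** From now on $X,X'$ are solutions for (11), in the same filtration and driven by the same $W$. All statements about a level $k$ are made for $X$ starting in a fixed compact set and for $k$ sufficiently large. Constants do not depend on $k$. The functions $\xi,\chi,\widetilde\chi$ are evaluated at $X$.

LEMMA 5. *Suppose that $\Gamma_k(X)\ge2D_k$, that $\delta\le L^8$, and that $\|R_{>k}-I\|\le f$ at both $X$ and $X'$. Put $\mu=f+\delta/\varepsilon$. Then, in the level-$k$ chart,*

$$\begin{aligned}dy_j&=y_j\,dN_j+\mathbf 1_{\{\xi\le1/6\}}\,O\Bigl(\frac{|u|}{aL^2}+\frac{a\delta}{\ell}\Bigr)dW+O(\mu)\,dW+O(\mu)\,dt,\\ du&=-\frac{\kappa\chi^2}{L^2}\,u\,dt+O\Bigl(\frac{a^2\delta}{\ell}+\mu\Bigr)dt+O(\delta)\,dW .\end{aligned}\tag{12}$$

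*Here $N_j$ is a continuous local martingale with $d\langle N_j\rangle/dt$ between $c(\Lambda\widetilde\chi/L)^2$ and $C(\Lambda\widetilde\chi/L)^2$.*

PROOF. Let $G$ and $G'$ be the first $n$ rows of $R_k$ at $X$ and $X'$. By (10),

$$\sigma^1(X)=GR_{<k}(X)+O(\mu),\qquad\sigma^1(X')=G'R_{<k}(X)+O(\mu).$$

The process $\widehat W=\int R_{<k}(X)\,dW^1$ is a Brownian motion, and

$$dB'-dB=2^{-1/2}(G'-G)\,d\widehat W+O(\mu)\,dW,\qquad J=\tfrac12I+\tfrac12GG'^T+O(\mu).$$

By Lemma 3 it suffices to evaluate $G'-G$ and the antisymmetric part of $GG'^T$. A complex block $\Phi$ contributes $\operatorname{Re}(\Phi\Phi'^*)$ to $GG'^T$. Both points use the same chart, and the cut-off $1\wedge(\Gamma_k/D_k)$ equals $1$ at both. If $\xi>\frac16$, then $\chi$ vanishes at both.

First, the matrix

$$\phi_k\phi_k^T=a^2\chi^2\sum_\alpha(I-\Theta_\alpha^2)+L^4\widetilde\chi^2\sum_jw_jw_j^T$$

contains no oscillating factor. So the square root in $G$ contributes $\mathbf 1_{\{\xi\le1/6\}}O(a^2\delta/\ell)+O(\delta)$ to both quantities.

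Second, the increment of the block (9) is

$$L^2\widetilde\chi\,w_j(X)\,e^{i\Lambda x_j/L^3}\bigl(e^{i\Lambda y_j/L^3}-1\bigr)+O(\delta).$$

Since $\Lambda|y_j|/L^3\le1$, this gives the term $y_j\,dN_j$ by (4). The contribution of this block to $GG'^T$ is symmetric up to $O(\delta)$.

Third, each relevant phase in (8) has increment

$$\theta_{\alpha q}=\frac{u_\alpha+O(\ell\delta)}{a^2L^2}.$$

The increment of the block is therefore $O(|u|/(aL^2)+a\delta/\ell)$, because $h\le a$. Distinct $q$ of one class give no cross terms in $\Phi\Phi'^*$, since $\delta$ is much smaller than $\ell$. Hence the rotation blocks together contribute

$$a^2\chi^2\sum_{\alpha,q}\zeta_q^2\bigl((I-\Theta_\alpha^2)\cos\theta_{\alpha q}+2\Theta_\alpha\sin\theta_{\alpha q}\bigr)+O(a^2\delta/\ell)$$

to $GG'^T$. The antisymmetric part of this is $2L^{-2}\chi^2\sum_\alpha u_\alpha\Theta_\alpha+O(a^2\delta/\ell)$. Now apply (4) and (5). □

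The next lemma is the central estimate. It says that the separation follows the drift in (12), up to a factor $L^{-2}$, until it reaches the size of the noise from higher levels. Here and later, probabilities are conditional on the past at the initial stopping time.

LEMMA 6. *Let $S\le S'\le S+t_k$ be stopping times, and let $0<f\le\varrho\le L^{10}$ be known at time $S$. Suppose that $\Gamma_k(X_S)\ge3D_k$ and $\delta_S\le\varrho$, and that $\|R_{>k}-I\|\le f$ at both particles during $[S,S')$. Put $A_t=\kappa L^{-2}\int_S^t\chi^2\,dt'$. Then with probability at least $1-\varepsilon$,*

$$\delta_t\le L^{-2}\max(\varrho e^{-A_t},f)\qquad\text{for }S\le t\le S'. \tag{13}$$

PROOF. Use the time-scale $s=(t-S)/L^2\le\varepsilon^{-50}$, and write $W$ also for the rescaled Brownian motion. Define

$$E=\varepsilon^{-1}\max(\varrho e^{-A},f),\qquad U=u/E,\qquad Y=Ly/E,$$

so that initially $|U|\le C\varepsilon$ and $|Y|\le L$. Set

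$$Q=\varepsilon^{-10^4},\qquad Y_*=\frac{h}{a\varepsilon}=\varepsilon^{899},\qquad\omega=L^{1/2}.$$

Stop at time $S'$, or earlier if one of the following occurs:

1. $X$ moves a distance $\varepsilon^{-26}L$ from $X_S$;
2. $|U|$ reaches $1$;
3. $|Y|$ reaches $Q$, or $\int|Y|^2ds$ reaches $\varepsilon^{-51}Y_*^2$.

Until we stop, $\delta\le CE(1+Q/L)$. This implies (13), and so Lemma 5 applies. In the new variables (12) becomes

$$\begin{aligned}dY_j&=Y_j\,dN_j+\mathbf 1_{\{\xi\le1/6\}}\Bigl(O\Bigl(\frac1a+\frac ah|Y|\Bigr)dW+O(|Y|)\,ds\Bigr)+O(\omega)\,dW+O(\omega)\,ds,\\ dU&=-\gamma U\,ds+O\Bigl(\frac{a^2}h|Y|+\omega\Bigr)ds+O(|Y|+\omega)\,dW,\end{aligned}\tag{14}$$

where $\gamma\ge0$ and $d\langle N_j\rangle/ds$ is comparable to $\Lambda^2\widetilde\chi^2$. It remains to show that each cause of early stopping has probability $O(\varepsilon^2)$.

The first cause is covered by Lemma 4(c). For the second, apply Itô's formula to $|U|^2$. At the time of stopping,

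$$\mathbb E|U|^2\le C\varepsilon^2+C\,\mathbb E\int\Bigl(\frac{a^2}h|Y|+|Y|^2+\omega\Bigr)ds\le C\varepsilon^2.$$

Here we used the Cauchy–Schwarz bound $\int|Y|\,ds\le\varepsilon^{-51}Y_*$, and the identity $(a^2/h)\varepsilon^{-51}Y_*=\varepsilon^{48}$.

For the third cause, divide time into alternating episodes. A *rotation episode* begins when $\xi\le\frac16$ and ends when $\xi$ reaches $\frac14$. A *contraction episode* then lasts until $\xi$ returns to $\frac16$. If initially $\xi>\frac16$, there is also a preliminary episode lasting until $\xi=\frac16$.

Call an event *negligible* if its probability is $O(\varepsilon^{5000})$. In a contraction episode $x_1/L$ must move by $h/12$. By Lemma 4(c), such an episode lasts at least $\varepsilon h^2$ outside a negligible event. So $\varepsilon^{-3000}$ episodes suffice to cover the time available, and we can afford to discard a bounded number of negligible events in each. We show inductively that $|Y|\le Y_*/2$ at the start of every rotation episode.

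*Rotation episodes.* Here $\widetilde\chi=0$, so the $N_j$ are constant. By Lemma 4(b), the episode lasts at most $h^2/\varepsilon$ outside a negligible event. Over this time, and while $|Y|\le Y_*$, the martingale part of $Y$ has quadratic variation at most $Ch^2/(a^2\varepsilon)=C\varepsilon Y_*^2$. The accumulated drift is $o(Y_*)$. By the exponential martingale inequality, $|Y|\le Y_*$ throughout the episode, outside a negligible event.

*Contraction episodes and the preliminary episode.* Here the indicator in (14) vanishes. Restart $N_j$ from zero, let $Y^0$ be the initial value of $Y$, and write

$$Y_j=Y^0_j\,\mathcal E_j+\widehat Y_j,\qquad \mathcal E_j=\exp\bigl(N_j-\tfrac12\langle N_j\rangle\bigr).$$

Then $\widehat Y_j$ starts at zero and satisfies $d\widehat Y_j=\widehat Y_j\,dN_j+O(\omega)\,dW+O(\omega)\,ds$. The positive process $(\widehat Y_j^2+\omega^2)^{1/2}$ starts at $\omega$ and has drift at most $C\Lambda^2\omega$. So it reaches $\varepsilon Y_*$ with probability at most $C\Lambda^2\omega\varepsilon^{-51}/Y_*$, which is negligible.

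Also $\mathcal E_j^{1/2}\exp(\langle N_j\rangle/8)$ is a positive local martingale started at $1$. It reaches $Q^{1/2}$ with probability at most $Q^{-1/2}$. Thus, outside a negligible event, throughout the episode

$$|Y_j|\le Q\,|Y^0|\,e^{-\langle N_j\rangle/4}+\varepsilon Y_* . \tag{15}$$

For the preliminary episode $|Y^0|\le L$, so (15) gives $|Y|\le Y_*/2$ throughout.

A contraction episode starts with $|Y^0|\le Y_*$, at the edge of the support of $\widetilde\chi$. Put $s_*=\varepsilon^{10^5}$ and $b=\varepsilon^{10^6}$. By Lemma 4(a) and (c), outside a negligible event $x_1/L$ penetrates this support to depth $2b$ within time $s_*$, and then stays within $b$ of that position for a further time $\varepsilon b^2$. During this further time $\widetilde\chi\ge b$, so each $\langle N_j\rangle$ increases by at least

$$c\Lambda^2\varepsilon b^4\ge1/\varepsilon .$$

All this takes time at most $2s_*<\varepsilon h^2$, and so occurs within the episode. By (15), $|Y|\le CQY_*$ for the first $2s_*$ units of time, and $|Y|\le Y_*/2$ for the rest of the episode. This completes the induction.

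Outside an event of probability $O(\varepsilon^{2000})$ we have therefore $|Y|\le CQY_*<Q$, and

$$\int|Y|^2ds\le\varepsilon^{-50}Y_*^2+C\varepsilon^{-3000}s_*Q^2Y_*^2<\varepsilon^{-51}Y_*^2 .$$

So the third cause also has probability $O(\varepsilon^2)$. □

**5. Coalescence.** Say that $X$ is *ready for level $k$* if $\Gamma_k(X)\ge4D_k$ and its coordinate $x_1$ in the level-$k$ chart lies within $L_k$ of $\mathcal A_k$. We first show how a close pair enters one level and is then handed on to the next.

LEMMA 7. *Let $S$ be a stopping time and put $\varrho=\max(\delta_S,\varepsilon_{k+1})$.*

(a) *Suppose that $X_S\in\mathcal O$, with $\mathcal O$ and $k$ as in (7), and that $\varrho\le L_k^{14}$. Then with probability at least $1-C\varepsilon_{k-1}$, the process $X$ becomes ready for level $k$ within time $t_{k-1}$, and $\delta\le L_k^{-1}\varrho$ until then.*

(b) *Suppose that $X_S$ is ready for level $k$ and that $\varrho\le L_k^{12}$. Then there is a stopping time $S'$ such that, with probability at least $1-C\varepsilon_k$, the point $X_{S'}$ is ready for level $k+1$ and*

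$$L_k^2\le S'-S\le t_k,\qquad\sup_{[S,S']}\delta\le L_k^{-4}\varrho,\qquad\delta_{S'}\le L_k^{-2}\varepsilon_{k+2}.$$

PROOF. Each waiting time below is cut off at its stated deadline.

(a) Wait until either particle has $x_1\in\mathcal A_k$ in its level-$k$ chart. By Lemma 4(c), $X$ stays where $\Gamma_k\ge\eta/2$ for time $t_{k-1}$, except with probability $O(\varepsilon_{k-1})$. The gaps of $\mathcal A_k$ have length $L_{k-1}/\varepsilon_{k-1}$. So by Lemma 4(a) the wait ends by time $t_{k-1}$, with the same exception. While we wait, $R_k=I$ at both particles. Lemma 6 therefore applies at level $k-1$ with $f=\varepsilon_{k+1}$, and gives $\delta\le L_{k-1}^{-2}\varrho\le L_k^{-1}\varrho$. At the end of the wait $X$ is ready.

(b) Write $\varepsilon=\varepsilon_k$ and $L=L_k$. We wait for four events in succession.

1. Wait until $x_1$ lies at depth at least $\varepsilon^{-20}L$ inside $\mathcal A_k$. The deadline is $\varepsilon^{-44}L^2$.
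2. Wait until $\Gamma_{k+1}(X)\ge\varepsilon^{-10}L$. The deadline is $\varepsilon^{-30}L^2$.
3. In the level-$(k+1)$ chart, wait until $x_1$ is the midpoint of a gap of $\mathcal A_{k+1}$. The deadline is $\varepsilon^{-8}L^2$.
4. Wait until either particle has $x_1\in\mathcal A_{k+1}$ in its level-$(k+1)$ chart, and call this time $S'$. The deadline is $\varepsilon^{-8}L^2$.

By Lemma 4(a), stages 1, 3 and 4 miss their deadlines with probability $O(\varepsilon^2)$. For stage 2, the set $\{\Gamma_{k+1}<\varepsilon^{-10}L\}$ is locally contained in a bounded number of coordinate slabs of width $2\varepsilon^{-10}L$. By Lemma 4(d) the mean time spent there before the deadline is $O(\varepsilon^{-25}L^2)$, so the deadline is missed with probability $O(\varepsilon^5)$.

By Lemma 4(c), outside an event of probability $O(\varepsilon)$, the particle $X$ moves at most $\varepsilon^{-26}L$ in all, at most $\varepsilon^{-16}L$ after stage 1, and at most $\varepsilon^{-5}L$ after stage 2. Consequently $\Gamma_k(X)\ge3D_k$ throughout. Moreover $X$ remains in the active set of level $k$ after stage 1, and $\Gamma_{k+1}(X)\ge4D_{k+1}$ after stage 2.

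Apply Lemma 6 over stages 1–3, with $f=\varepsilon_{k+1}$. It gives $\delta\le L^{-2}\varrho\le L^{10}$. During stage 4 we have $R_{k+1}=I$ at both particles, so we may apply it again with $f=\varepsilon_{k+2}$. This gives

$$\delta\le L^{-2}\max(L^{-2}\varrho\,e^{-A},\varepsilon_{k+2}), \tag{16}$$

where $A$ is measured from the start of stage 4. To finish that stage the relevant coordinate of $X$ must move by at least $L/(4\varepsilon)$. By Lemma 4(c), this takes time at least $L^2/\varepsilon$, except with probability $O(\varepsilon)$.

It remains to bound $A$ below over this time. On $\mathcal A_k$ we have $\chi^2=\psi(x_1/\ell)$, for a fixed periodic function $\psi$ of mean $\bar\psi>0$. Let $\Psi$ be periodic with $\Psi''=\psi-\bar\psi$. Itô's formula for $\ell^2\Psi(x_1/\ell)$, over a period of length $L^2/\varepsilon$, gives

$$\mathbb E\Bigl|\int\bigl(\psi(x_1/\ell)-\bar\psi\bigr)\,d\langle x_1\rangle\Bigr|\le C\ell L\varepsilon^{-1/2}\le L^2 .$$

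Hence $A_{S'}\ge c/\varepsilon$, except with probability $O(\varepsilon)$. Since $e^{-c/\varepsilon_k}\le\varepsilon_{k+2}$, the bound (16) yields $\delta_{S'}\le L^{-2}\varepsilon_{k+2}$. This is much smaller than $L_{k+1}$, so $X_{S'}$ is ready for level $k+1$. □

PROPOSITION 8. *The gauge (11) has pathwise unique strong solutions. In particular, solutions which meet stay together. Moreover, put $\theta(\rho)=(\log1/\rho)^{-10}$. For each compact $K$ and all small $\rho$, two solutions started in $K$ at distance at most $\rho$ meet by time $\theta(\rho)$ with probability at least $1-\theta(\rho)$.*

PROOF. We start with uniqueness. Suppose $X_S=X'_S\in\mathcal O$ at a stopping time $S$, and let $k$ be a large level satisfying (7). Divide the subsequent time into *rounds*, continuing so long as $X$ remains in $\mathcal O$. Let $\varrho$ be the value of $\max(\delta,\varepsilon_{k+1})$ at the start of a round. The round ends in *success* as soon as it has lasted at least $L_k^2$ and $\delta\le\varepsilon_{k+1}$. It ends in *failure* if, before this, $\delta$ reaches $L_k^{-6}\varrho$ or time $t_{k-1}+2t_k$ elapses.

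If $\varrho\le L_k^{14}$, the two parts of Lemma 7 show that success has conditional probability at least $\frac12$. Until there have been $\nu_k^2$ consecutive failures,

$$\max(\delta,\varepsilon_{k+1})\le L_k^{-6\nu_k^2}\varepsilon_{k+1}=2^{\,6\cdot10^8\nu_k^3-\nu_k^4}\le L_k^{14}.$$

So such a run occurs among the first $L_k^{-3}$ rounds with probability at most $L_k^{-3}2^{-\nu_k^2}$, which tends to zero. If it does not occur, these rounds contain at least $L_k^{-3}/\nu_k^2-1$ successes, and so last longer than one unit of time.

Letting $k\to\infty$, we find that $X=X'$ until time $S+1$ or the exit from $\mathcal O$, whichever is earlier. Countably many sets $\mathcal O$ cover $M$. Taking $S=\inf\{t:X_t\ne X_t'\}$ therefore proves pathwise uniqueness. Weak existence and pathwise uniqueness imply strong existence, by the Yamada–Watanabe theorem [21].

For the meeting estimate we may suppose by compactness that $X_0$ lies in one set $\mathcal O$. Let $k$ be the largest level in its progression for which $\rho\le L_k^{14}$. Apply Lemma 7(a), and then Lemma 7(b) at levels $k,k+1,\dots$ in turn. The hypotheses are renewed at each step, since $L_j^{-2}\varepsilon_{j+2}\le L_{j+1}^{12}$.

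The total time allowed is $\sum_{j\ge k-1}t_j\le\varepsilon_{k-1}$. With probability at least $1-C\varepsilon_{k-1}$, the process stays in a fixed compact set for this time and every step succeeds. On this event $\delta\to0$ along a bounded increasing sequence of times, so the solutions meet by continuity.

Finally, the levels of the progression have bounded gaps, so $\log(1/\rho)$ is at most a fixed power of $\nu_{k-1}$. Hence $C\varepsilon_{k-1}=C2^{-\nu_{k-1}}\le\theta(\rho)$ for small $\rho$. □

Write $X^p$ for the solution started at $p$, all solutions being driven by the same $W$. Say that a set $K$ *collapses at* a stopping time $T$ if for any $p,p'\in K$, almost surely $X^p_t=X^{p'}_t$ for all $t\ge T$. The time $T$ does not depend on $p$ and $p'$. We can now state the main results.

THEOREM 9. *Every nonexplosive step-two diffusion has a locally Hölder continuous gauge, with pathwise unique strong solutions, for which the following hold.*

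(i) *For every compact $K$ and $t>0$ there is a finite random set which almost surely contains $X^p_t$, for each $p\in K$.*

(ii) *If for each $p$ the laws of $X_t^p$, $t\ge0$, are tight, then every compact set collapses at an almost surely finite time.*

(iii) *If $M$ is compact, then $M$ collapses at a time $T$ satisfying $\mathbb P(T>t)\le Ce^{-ct}$.*

PROOF. Let $F=(F_1,\dots,F_N)$ be a smooth embedding of $M$ in an open hemisphere of a unit sphere. Then $F(p)$ and $F(p')$ are linearly independent whenever $p\ne p'$. Use (11) with $\sigma^0=(F_1I\ \cdots\ F_NI)$.

(i) We adapt the pairing argument of Evans, Morris and Sen [7]. Let $K'$ be a compact neighbourhood of $K$. For large $j$ it can be divided into $2^{j-2}$ sets of diameter at most $C2^{-j/d}$. Suppose that the number of distinct particles lies in $(2^{j-1},2^j]$ and that all are in $K'$. Then we can form $2^{j-3}$ disjoint pairs, each lying in one of these sets.

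By Proposition 8, each pair meets with probability at least $\frac12$ in a period of length $Cj^{-10}$. So the mean number of particles falls by a factor of at least $\frac{15}{16}$ in that period. Let *stage $j$* consist of $j$ such periods, starting from at most $2^j$ particles. The probability that more than $2^{j-1}$ remain, none having left $K'$, is at most $2(\frac{15}{16})^j$. By Lemma 4(c), the probability that some particle moves farther than $j^{-2}$ during the stage is at most $C2^je^{-cj^5}$.

Start from any finite subset of $K$, and run the stages downward from a sufficiently large $j$ to $j_0+1$. If $j_0$ is large, the displacements $j^{-2}$ are too small in total to leave $K'$. So at most $2^{j_0}$ particles remain at time $Cj_0^{-8}$, with probability at least $1-C(\frac{15}{16})^{j_0}$.

This bound does not depend on the finite subset. It therefore holds for a countable dense subset $K_0$ of $K$, whose image is thus finite at all positive times. By Proposition 8, for any $p\in K$ and $t>0$, the solution $X^p$ almost surely meets a solution from $K_0$ before time $t$. This proves (i). It also shows that $K$ collapses when the image of $K_0$ becomes a single point.

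(ii) We claim that every pair $(p,p')$ has a neighbourhood from which the probability of meeting by time $2$ is bounded below. Choose $\rho$ so that any two solutions started within $\rho$ of $p'$ meet by time $1$ with probability at least $\frac12$. This already settles the case $p=p'$.

Otherwise, Chow's theorem gives a path $p_s$, $0\le s\le1$, from $p$ to within $\rho/2$ of $p'$, which avoids $p'$ and satisfies $\dot p_s=\sum_j\gamma_j(s)V_j(p_s)$ with $\gamma$ bounded. Choose a continuous $\lambda(s)\in\mathbb R^N$ with $\lambda(s)\cdot F(p_s)=1$ and $\lambda(s)\cdot F(p')=0$. Change measure so that $W^0$ acquires the deterministic drift

$$\sqrt2\,\tau^{-1}\lambda(t/\tau)\otimes\gamma(t/\tau),\qquad0\le t\le\tau .$$

In the time-scale $s=t/\tau$, each particle then follows a fixed locally Lipschitz differential equation, perturbed by a semimartingale of size $O(\sqrt\tau)$. Both $p_s$ and the constant path $p'$ solve the unperturbed equation. By Gronwall's inequality, for small fixed $\tau$ and starting points near $(p,p')$, both particles end within $\rho$ of $p'$ with probability at least $\frac12$ under the new measure. The Girsanov density has a fixed finite second moment, so the claim follows from the Cauchy–Schwarz inequality.

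The meeting probability is thus bounded below on compact subsets of $M\times M$. By tightness, a pair of solutions almost surely visits some compact set at infinitely many integer times. By Lévy's zero–one law the pair almost surely meets. Hence all pairs from $K_0$ meet, and by (i) only finitely many distinct particles remain at time $1$. So $K$ collapses in finite time.

(iii) By the proof of (i) there is $N_0$ such that any finite set is reduced to at most $N_0$ points by time $1$, with probability at least $\frac12$. By the claim in (ii), meeting times of pairs have uniformly exponential tails. So there is $t_*$ such that any finite set collapses by time $t_*$ with probability at least $\frac14$. By the Markov property, it fails to collapse by time $jt_*$ with probability at most $(\frac34)^j$. Let the finite set increase to a dense one. □

Brownian motion with its stochastic areas is transient, so Theorem 9(ii) does not apply to it. Scaling takes the place of tightness.

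THEOREM 10. *For every $n$ there is a locally Hölder continuous matrix function $\sigma$ on $\mathbb R^n\times\mathbb R^{n(n-1)/2}$, with $\sigma\sigma^T=I$, such that the system*

$$dB=\sigma(B,\mathfrak A)\,dW,\qquad d\mathfrak A_{jl}=B_j\,dB_l-B_l\,dB_j\quad(j<l) \tag{17}$$

*has pathwise unique strong solutions, and every compact set of initial conditions collapses at an almost surely finite time. Each solution is an $n$-dimensional Brownian motion together with all its Lévy stochastic areas.*

PROOF. This is a step-two diffusion. Let $\Delta(B,\mathfrak A)=(2B,4\mathfrak A)$. Cover the shell $1\le|B|+|\mathfrak A|^{1/2}\le2$ by the subcubes of finitely many charts whose cubes avoid the origin. Take all their images under $\Delta^j$, $j\ge0$, ordered first by the original chart and then by $j$. Add finitely many charts to cover the region inside the shell.

In a dilated chart $P$ is unchanged, while $v$ and $\Omega$ are multiplied by positive constants. So we may use the same $w_j$ and $\Theta_\alpha$ in (4). Take $\sigma^0=I$. The resulting gauge satisfies $\sigma\circ\Delta=\sigma$ outside a compact set. Fix a distant point $p_*=(b_*,0)$ with a neighbourhood on which $\sigma\circ\Delta^j=\sigma$ for all $j\ge0$.

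The proof of Theorem 9(i) did not use the choice of $\sigma^0$, so it suffices to show that any two solutions meet. The rescaled solutions $\Delta^{-j}X_{4^jt}$ and $\Delta^{-j}X'_{4^jt}$ solve (17) with the gauge $\sigma\circ\Delta^j$. The proof of Proposition 8 is local. Hence there is a ball about $p_*$, independent of $j$, from which the rescaled solutions meet within unit time with probability at least $\frac12$.

Suppose that both rescaled solutions start near the origin. Change measure so that $W^0$ has drift $\sqrt2\,b_*/\tau$ during $[0,\tau]$. Each particle then follows a straight line plus a Brownian motion run for time $\tau$. As $\tau\to0$ and the starting points tend to the origin, both endpoints converge in probability to $p_*$, uniformly in the gauge. Fix a small $\tau$ and remove the drift as before. We obtain a neighbourhood of the origin from which the rescaled solutions meet with probability at least some $c>0$, independent of $j$.

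Any two points are brought into this neighbourhood by some $\Delta^{-j}$. So every pair meets with probability at least $c$, and hence almost surely, by Lévy's zero–one law. □

COROLLARY 11. *Let $M$ be compact, and let $W$ be indexed by $\mathbb R$. For the gauge of Theorem 9 there is exactly one solution $(X_t^*)_{t\in\mathbb R}$. It is stationary. The value $X_0^*$, which has the invariant law, is determined by the increments of $W$ on $[-T^*,0]$, where $T^*$ is a stopping time for the reversed noise and has an exponential tail.*

PROOF. For $j\in\mathbb Z$, consider the event that the solutions started at time $jt_*$ from a fixed countable dense set have merged by time $(j+1)t_*$. These events are independent, and each has probability at least $\frac14$. Define $X^*_t$ by following the merged trajectory from the latest such event completed by time $t$.

Any solution begun before time $jt_*$ has a position at that time which is independent of the later increments of $W$. So on the $j$th event it almost surely joins the merged trajectory. This shows both that $X^*$ is a solution and that it is the only one. Uniqueness implies stationarity. The number of periods one must look back from time $0$ is geometric. □

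**6. Complements and conclusion.** Restricted to two starting points, Theorem 10 recovers the existence of the successful co-adapted coupling in [12]. The control is now a fixed continuous function of the two positions, of the factorized form (3). On a compact manifold, Proposition 8 shows that the many-point motions form a consistent Feller family. They therefore define a coalescing flow of mappings in the sense of [17].

Hölder continuity cannot be improved to Lipschitz continuity, since then no two solutions would meet. We have made no attempt to find the best exponent or the least number of driving Brownian motions. For the same reason, Corollary 11 is a structural statement and does not offer a practical algorithm. The gauge of Theorem 10 is also far from being invariant under the group translations, because the gaps in the active sets are essential to Lemma 7.

The step-two hypothesis enters through (4), which allows the antisymmetric part of the control to act directly on every component of $u$. The method does not reach directions which require longer brackets or brackets with the drift. In particular, it does not decide the conjecture of [12] on iterated integrals of higher order. It does suggest a question which makes sense without any bracket condition:

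> Suppose that a smooth diffusion on a compact manifold has a successful co-adapted coupling from every pair of starting points. Must it have a gauge under which the whole manifold collapses in finite time?

## REFERENCES

[1] Arratia, R. (1979). Coalescing Brownian motions on the line. Ph.D. thesis, Univ. Wisconsin, Madison.

[2] Banerjee, S., Gordina, M. and Mariano, P. (2018). Coupling in the Heisenberg group and its applications to gradient estimates. *Ann. Probab.* **46** 3275–3312.

[3] Banerjee, S. and Kendall, W. S. (2018). Coupling polynomial Stratonovich integrals: The two-dimensional Brownian case. *Electron. J. Probab.* **23**. arXiv:1705.01600.

[4] Ben Arous, G., Cranston, M. and Kendall, W. S. (1995). Coupling constructions for hypoelliptic diffusions: Two examples. *Proc. Sympos. Pure Math.* **57** 193–212.

[5] Bénéfice, M. (2023). Couplings of Brownian motions on $SU(2,\mathbb C)$ and $SL(2,\mathbb R)$. arXiv:2305.10017.

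[6] Bénéfice, M. (2024). Non co-adapted couplings of Brownian motions on free, step 2 Carnot groups. arXiv:2407.06593.

[7] Evans, S. N., Morris, B. and Sen, A. (2013). Coalescing systems of non-Brownian particles. *Probab. Theory Related Fields* **156** 307–342.

[8] Flandoli, F., Gess, B. and Scheutzow, M. (2017). Synchronization by noise. *Probab. Theory Related Fields* **168** 511–556.

[9] Foss, S. G. and Tweedie, R. L. (1998). Perfect simulation and backward coupling. *Stochastic Models* **14** 187–203.

[10] Gawędzki, K. and Vergassola, M. (2000). Phase transition in the passive scalar advection. *Phys. D* **138** 63–90.

[11] Harris, T. E. (1984). Coalescing and noncoalescing stochastic flows in $\mathbb R_1$. *Stochastic Process. Appl.* **17** 187–210.

[12] Kendall, W. S. (2007). Coupling all the Lévy stochastic areas of multidimensional Brownian motion. *Ann. Probab.* **35** 935–953.

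[13] Kendall, W. S. (2010). Coupling time distribution asymptotics for some couplings of the Lévy stochastic area. arXiv:1002.4348.

[14] Kendall, W. S. and Price, C. J. (2004). Coupling iterated Kolmogorov diffusions. *Electron. J. Probab.* **9** 382–410.

[15] Kunita, H. (1990). *Stochastic Flows and Stochastic Differential Equations*. Cambridge Univ. Press.

[16] Le Jan, Y. and Raimond, O. (2002). Integration of Brownian vector fields. *Ann. Probab.* **30** 826–873.

[17] Le Jan, Y. and Raimond, O. (2004). Flows, coalescence and noise. *Ann. Probab.* **32** 1247–1315.

[18] Lemaire, V., Pagès, G. and Panloup, F. (2013). Invariant distribution of duplicated diffusions and application to Richardson–Romberg extrapolation. arXiv:1302.1651.

[19] Nash, J. (1954). $C^1$ isometric imbeddings. *Ann. of Math.* **60** 383–396.

[20] Propp, J. G. and Wilson, D. B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. *Random Structures Algorithms* **9** 223–252.

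[21] Yamada, T. and Watanabe, S. (1971). On the uniqueness of solutions of stochastic differential equations. *J. Math. Kyoto Univ.* **11** 155–167.
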